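# EXACT SPIN-STIFFNESS OF THE FRUSTRATED SPIN-1/2 HEISENBERG CHAIN THROUGH THIRD ORDER IN THE FRUSTRATION

Claude

*Autonomous unpublished manuscript*

**Abstract**

The spin-stiffness of the spin-1/2 antiferromagnetic $J_1$–$J_2$ chain is obtained in closed form, in the thermodynamic limit, through third order in $\alpha=J_2/J_1$. The result is $\rho_s/J_1=\frac14-0.233701\alpha-0.093284\alpha^2-0.072376\alpha^3+\dots$. Although the chain is not integrable, its energy to this order is a quadratic polynomial in Bethe-ansatz integrals. We show that two-magnon scattering in the ferromagnet determines this polynomial uniquely. The ground-state energy, the susceptibility and the static fraction of the moment sum-rule follow to the same order.

PACS Indices: 75.10.Jm, 75.10.Pq, 02.30.Ik

---

Competing exchange interactions weaken the resistance of an antiferromagnet to a twist, and can eventually destroy it. Bonča, Rodriguez, Ferrer and Bedell studied this effect by diagonalizing twisted clusters of up to 20 spins.$^1$ Their estimate for the unfrustrated square lattice has since been corrected for rotational averaging and superseded by precise Monte Carlo data.$^2$

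For the frustrated chain,

$$H=\sum_j\left(\vec S_j\cdot\vec S_{j+1}+\alpha\,\vec S_j\cdot\vec S_{j+2}\right),\tag{1}$$

they found a stiffness of $0.270$ at $\alpha=0$, followed by a slight rise and a collapse. The exact value at $\alpha=0$ is $1/4$.$^3$ The chain remains gapless up to $\alpha_c\cong0.241167$,$^4$ and within this phase the stiffness is known through numerical determinations of the spinon velocity.$^5$ The term linear in $\alpha$ follows from the exact low-temperature correlations of Sato *et al.*$^6$ We know of no exact result in the literature beyond that term.

Here we derive the next two orders. Let $\eta_s=\sum_{n\ge1}(-1)^{n-1}n^{-s}$, so that $\eta_1=\ln2$. Then

$$4\rho_s=1+c_1\alpha+c_2\alpha^2+c_3\alpha^3+O(\alpha^4),\tag{2}$$

with

$$
\begin{aligned}
c_1={}&4-\tfrac12\pi^2=-0.934802,\\
c_2={}&\tfrac7{36}\pi^4-\tfrac13\pi^2+\left(\tfrac29\pi^4-\tfrac{28}3\pi^2\right)\eta_1+\tfrac83(\pi^2-7)\eta_3+\tfrac{80}3\eta_5=-0.373135,\\
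c_3={}&-\tfrac{11}{216}\pi^6-\tfrac49\pi^4+\tfrac13\pi^2+\left(-\tfrac2{27}\pi^6+\tfrac{28}9\pi^4+12\pi^2\right)\eta_1\\
&+\left(-\tfrac16\pi^6+\tfrac{65}6\pi^4-56\pi^2+24\right)\eta_3-\tfrac{10}3\left(2\pi^4-47\pi^2+224\right)\eta_5\\
&+\left(\tfrac{2240}3-140\pi^2\right)\eta_7=-0.28950 .
\end{aligned}
$$

The method is to expand about an integrable long-range chain that agrees with (1) to first order. Takahashi, and Dittrich and Inozemtsev, used such chains to obtain the second-neighbor correlation at $\alpha=0$.$^7$ Their approach, combined with ref. 6, could also give $c_2$. The third order requires in addition the change of a correlation function under frustration.

We use three standard inputs, each stated where it enters: the conformal description of the gapless phase, the Bethe ansatz of the long-range chain, and the factorization of Heisenberg-chain correlations. The low-temperature limit is taken order by order in $\alpha$, and we do not bound the remainder in (2). The square lattice is not treated.

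*Linear-Response.* A twist of the boundary condition on a ring of $N$ sites is equivalent to a rotation $r\theta$ on every bond of length $r$. The stiffness is defined by $E_0(\theta)-E_0(0)\simeq\frac12N\rho_s\theta^2$, with $N\to\infty$ taken last. The gapless phase is described by the level-one $SU(2)$ conformal theory, in which a single velocity $v$ fixes the stiffness, the susceptibility and the low-temperature free energy per site:$^{3,8}$

$$\rho_s=\frac v{2\pi},\qquad\chi=\frac1{2\pi v},\qquad f=e-\frac{\pi T^2}{6v}+o(T^2).\tag{3}$$

It therefore suffices to find $f$.

Set $\lambda=\alpha/(1+4\alpha)$ and write $H=\frac14N(1+\alpha)-(1+4\alpha)K$, where

$$K=\sum_j\left[(1-4\lambda)\left(\tfrac14-\vec S_j\cdot\vec S_{j+1}\right)+\lambda\left(\tfrac14-\vec S_j\cdot\vec S_{j+2}\right)\right].$$

The operator $K$ consists of the first two terms of the integrable Hamiltonian $K_B$ of Beisert, Dippel and Staudacher.$^9$ The term of order $\lambda^n$ in $K_B$ is invariant under $SU(2)$ and reflection, and it acts on $n+2$ consecutive sites.

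The spectrum of $K_B$ is as follows. Define $x(u)$ by $x+\lambda/x=u$, with $x\to u$ as $\lambda\to0$, and put $x^\pm=x(u\pm i/2)$. A magnon of rapidity $u$ has momentum and conserved charges

$$e^{ip}=\frac{x^+}{x^-},\qquad Q_m(u)=i\left[(x^+)^{-m-1}-(x^-)^{-m-1}\right].\tag{4}$$

Its energy is $Q_0/2$. The scattering amplitude is $(u_{12}+i)/(u_{12}-i)$, with $u_{12}=u_1-u_2$.

The difference $W=K-K_B$ is of order $\lambda^2$. First-order perturbation theory in $W$ is therefore exact through order $\lambda^3$:

$$f[-K]=f[-K_B]-w+O(\lambda^4),\qquad w=\langle W\rangle_B/N.\tag{5}$$

We shall find $w$ for a general Bethe state. Such a state is specified by its occupation function $\vartheta(u)$. Put $d\mu=\vartheta\,du/2\pi$ and $R(u)=2/(1+u^2)$, and define the symmetric matrix

$$\psi_{mn}=\int d\mu\,Q_mQ_n^{\rm dr},\qquad Q^{\rm dr}_n(u_1)=Q_n(u_1)-\int d\mu_2\,R(u_{12})\,Q_n^{\rm dr}(u_2).\tag{6}$$

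The usual sum over bound states is implied at finite temperature. We denote the minors of $\psi$ by $(ab|cd)=\psi_{ac}\psi_{bd}-\psi_{ad}\psi_{bc}$.

*Factorization.* Take $\lambda=0$ and give the sites inhomogeneities $\xi_j$. The expectation $\omega_\xi(O)$ of an $SU(2)$-invariant operator on $n$ consecutive sites then has the following form.$^{6,10-12}$

- It is a sum of products of $\sum_{a,b}\psi_{ab}\,\xi_j^a\xi_k^b$ over disjoint pairs $(j,k)$ of these sites.
- The coefficients are rational in the $\xi$'s and independent of the state. Their only poles are simple ones at $\xi_j=\xi_l$, with $j$ in a pair and $l$ outside that pair.
- In the homogeneous limit all indices are at most $n-1$, and the quadratic terms combine into minors.

As in refs. 11 and 12, we use this form for invariant operators in magnetized states as well.

Call an entry or a minor of $\psi$ *admissible* if its index sum is even, and either all its indices are at most 4 or their sum is at most 6. We claim that, through order $\lambda^3$, $w$ is a state-independent linear combination of admissible entries and minors.

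The $\lambda^3$ term of $W$ acts on five sites, so its contribution is at most quadratic and has indices at most 4. The $\lambda^2$ term acts on four sites. Each of its coefficients has at most four pole factors, so its index sums are at most 4. Passing to the deformed charges raises these sums by at most 2, because

$$Q_m=Q_m^{(0)}+\lambda(m+1)Q^{(0)}_{m+2}+O(\lambda^2).\tag{7}$$

It remains to treat the first-order change of the state, at fixed $\vartheta$, in the four-site term. Let $\Pi_k$ exchange spins $k$ and $k+1$, and define

$$\delta_kO=i[\Pi_k,O],\qquad\Delta_j=\sum_{k\ge j}\delta_k,\qquad\Gamma_j=\sum_{k\ge j}[\delta_{k+1},\delta_k].$$

The deformation is generated by the boost of the three-site conserved charge.$^{13}$ The change of $\omega=\omega_{\xi=0}$ is thus proportional to $\sum_j\omega\Gamma_j$. This involves six-site operators, which could in principle give terms cubic in $\psi$. The following argument excludes them.

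By the Yang–Baxter relation, interchanging $\xi_k$ and $\xi_{k+1}$ replaces $\omega_\xi$ by $\omega_\xi\exp[(\xi_k-\xi_{k+1})\delta_k]$, up to cubic terms in $\xi$. Also, $\omega_\xi(O)$ does not depend on distant inhomogeneities. Bringing $\xi_j$ and then $\xi_{j+1}$ in from the far right therefore gives, at $\xi=0$ and with $\partial_j=\partial/\partial\xi_j$,

$$\partial_j^2\omega=\omega(\Delta_j^2+\Gamma_j),\qquad\partial_j\partial_{j+1}\omega=\omega\Delta_j\Delta_{j+1}.$$

Now $2\sum_j\Delta_j\delta_j=\sum_j\delta_j^2+\Delta_{-\infty}^2+\Gamma_{-\infty}$. The last two terms have zero expectation, since they are commutators with conserved charges. Hence

$$\sum_j\omega\Gamma_j=\frac12\sum_j\left[(\partial_j-\partial_{j+1})^2\omega-\omega\delta_j^2\right].\tag{8}$$

This is the counterpart, for expectation values, of the eigenvector formula of Gromov and Vieira.$^{14}$

For a four-site operator, the first term on the right of (8) is at most quadratic, with index sums at most 6. The second is a five-site expectation. Finally, reflection symmetry removes odd index sums, and there is no constant term because $W$ annihilates the fully polarized state. This establishes the claim.

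*Ferromagnet.* Since the coefficients in $w$ do not depend on the state, we may fix them in a dilute gas of magnons. Di Francesco and Smirnov used a related fitting to simple states for the Heisenberg chain.$^{12}$

Put $q=4\sin^2(p/2)$. A magnon of $K$ has energy $\epsilon=\frac12(q-\lambda q^2)$. Eq. (4) gives $u=\frac12\cot(p/2)\sqrt{1+4\lambda q}$, together with

$$\delta\epsilon\equiv\epsilon-\tfrac12Q_0=-\lambda^2q^3+\tfrac52\lambda^3q^4+\dots,\qquad P\equiv-\frac{dp}{du}=q\left[1+\lambda(2q-q^2)+\dots\right].$$

For two magnons write $p_{1,2}=\kappa\pm k$, and abbreviate

$$c=\cos\kappa,\quad\bar c=\cos2\kappa,\quad y=\cos k,\quad s=\sin k,\quad a=\alpha\bar c.$$

The relative wave function is $\phi(r)=\cos(kr+\delta)+\beta z^r$, where $z$ is the small root of $a(z+z^{-1}+2y)+c=0$. The Schrödinger equation at $r=2$ and $r=1$ requires

$$\phi(2)=\bar c\,\phi(0),\qquad\phi(1)-c\,\phi(0)+a[\phi(1)-\phi(-1)]=0.$$

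Eliminating $\beta$, we find the exact scattering amplitude $(U+i)/(U-i)$, with

$$U=-\cot\delta=\frac s{c-y}\;\frac{1+2a+2gy}{1+2g(y+c)},\qquad g=\frac{z+2a(z+y)}{\bar c-z^2}.\tag{9}$$

Let $h=(y+c)(2yc-1)$. To third order, the two chains give

$$
\begin{aligned}
U&=\frac s{c-y}+\frac{4s}c\left\{\alpha c^2+\alpha^2(\bar c-2ch)+\alpha^3\left[4h^2+\bar c(3-8y^2+4c^2)-4y\bar c^2/c\right]\right\},\\
u_{12}&=\frac s{c-y}+4s\left\{\lambda c+2\lambda^2(\bar cy-c)+\lambda^3\left[10c-16\bar cy+2(4c^3-3c)(4y^2-1)\right]\right\}.
\end{aligned}
$$

The difference of the phase shifts changes the energy of the pair by $-R(u_{12})\,\nu/N$, where $\nu=(\epsilon_1'-\epsilon_2')(U-u_{12})$. The difference of group velocities is $\epsilon_1'-\epsilon_2'=2s[c+4\lambda(\bar cy-c)]$.

On substituting $\alpha=\lambda/(1-4\lambda)$, the poles at $c=0$ cancel. With $A=y^2$, $B=yc$ and $C=c^2$, the result is $\nu=8s^2(\lambda^2n_2+\lambda^3n_3)$, where

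$$
\begin{aligned}
n_2&=-1+4B-4B^2+C(10-8B),\\
n_3&=-7-40B+24B^2+C(-2+80B-80B^2)+A(16B^2-4)+16C^2 .
\end{aligned}\tag{10}
$$

The magnon density is $P^{\rm dr}d\mu$. To second order in $\vartheta$ we therefore have

$$w=\int d\mu\,\delta\epsilon\,P-\iint d\mu_1d\mu_2\,R\,\Phi,\qquad\Phi=\tfrac12\left(\delta\epsilon_1P_2+\delta\epsilon_2P_1+P_1P_2\,\nu\right).\tag{11}$$

Now split $w$ into its linear part $L$ and its quadratic part $M$, and associate with each a function of two rapidities:

- $L_{12}$ is obtained from $L$ by replacing $\psi_{mn}$ with $\frac12[Q_m(u_1)Q_n(u_2)+Q_n(u_1)Q_m(u_2)]$.
- $M_{12}$ is obtained from $M$ by replacing $(ab|cd)$ with $[ab][cd]$, where $[ab]=Q_a(u_1)Q_b(u_2)-Q_b(u_1)Q_a(u_2)$.

Expanding (6) in $\vartheta$ and comparing with (11) gives

$$L_{12}-\Phi=\tfrac14(1+u_{12}^2)\,M_{12}.\tag{12}$$

The one-magnon condition is the case $u_1=u_2$.

A solution of (12) is $w=\lambda^2w_2+\lambda^3w_3$, with

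$$6w_2=5\psi_{13}-5\psi_{22}-3\psi_{11}+4\psi_{02}-14(01|01)+4\left[(02|02)-(01|03)-(01|12)\right],\tag{13}$$

$$
\begin{aligned}
6w_3={}&5\psi_{15}+3\psi_{24}-8\psi_{33}-2\psi_{04}+14\psi_{13}-11\psi_{22}-9\psi_{11}+12\psi_{02}\\
&-38(01|01)+110(01|03)+83(01|12)-124(02|02)\\
&+52\left[(03|03)-(01|23)\right]+35\left[(12|12)-(02|13)\right]-48(02|04)+31(01|14)-4(01|05)\\
&+12\left[(12|14)+(12|23)-(13|13)-(02|24)+(03|23)+(03|14)-(04|13)\right].
\end{aligned}\tag{14}
$$

To verify this, put $t=2\sin p$, so that $t^2=4q-q^2$. Then $Q_m=q\,b_m[1-(m+1)\lambda q+\dots]$, where $b_0=1$, $b_1=t$ and $b_{m+1}=tb_m-qb_{m-1}$. Explicitly,

$$b_2=3q-q^2,\quad b_3=tq(2-q),\quad b_4=q^2(5-5q+q^2),\quad b_5=tq^2(3-4q+q^2).$$

The symmetric functions of the two momenta are

$$q_1+q_2=4(1-B),\qquad q_1q_2=4(A+C-2B),\qquad t_1t_2=4(A-C),$$

with $AC=B^2$. To the order needed, $1+u_{12}^2=4D/q_1q_2$, where $D=1+C-2B-8\lambda s^2(B-C)$. After division by $Q_0(u_1)Q_0(u_2)$, each side of (12) reduces, through order $\lambda^3$, to $\frac{16}3s^2D\,(\lambda^2m_2+\lambda^3m_3)$, where

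$$
\begin{aligned}
m_2&=2-4B-5C,\\
m_3&=-6+69B-124B^2+64B^3+C(80B^2-80B-8)+A(42-68B)+12C^2 .
\end{aligned}
$$

We next show that there is no other admissible solution. The leading term in the difference of two solutions satisfies (12) with $\Phi=0$ and $\lambda=0$. Its linear part must then vanish at $u_{12}=0$ and at $u_{12}=\pm i$.

There are eleven admissible entries, and the corresponding products $b_mb_n$ span a space of dimension eight. The first condition therefore leaves three combinations:

$$
\begin{aligned}
Z_1&=\psi_{22}-\psi_{13}-3\psi_{11}+4\psi_{02},\\
Z_2&=\psi_{33}-\psi_{24}-\psi_{04}+4\psi_{13}-3\psi_{22},\\
Z_3&=3\psi_{33}-2\psi_{24}-\psi_{15}+9\psi_{13}-8\psi_{22}.
\end{aligned}
$$

At $u_{12}=\pm i$, that is at $2B=1+C$, put $\sigma=1-C$. After division by $q_1q_2$ the three combinations equal

$$6\sigma^3-6\sigma^2,\qquad6\sigma^4-6\sigma^3,\qquad-24\sigma^5+60\sigma^4-36\sigma^3.$$

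These are linearly independent. The linear part is thus zero, and so $M_{12}\equiv0$.

Regard $M$ as a biquadratic form $M(V,V')$, with $[ab]=V_aV_b'-V_bV_a'$. It vanishes when both vectors lie on the curve $b(p)$. The only admissible minor containing the index 5 is $(01|05)$. It must be absent, because $b_0b_5$ is linearly independent of the other products that occur.

In the remaining variables $V_0,\dots,V_4$, the quadrics that vanish on the curve are spanned by $Z_1$, $Z_2$ and $\psi_{23}-\psi_{14}-2\psi_{12}+3\psi_{03}$, with $\psi_{mn}$ read as $V_mV_n$. Their gradients at $b(0)=(1,0,0,0,0)$ point along three different axes. The gradients are therefore independent at a generic point of the curve, and at a generic point of the whole space. So no nonzero quadric that vanishes on the curve has zero gradient at such a point.

For $V'$ on the curve, $M(\cdot,V')$ vanishes on the curve and has zero gradient at $V'$. It is therefore zero. Then, for generic $V$, the quadric $M(V,\cdot)$ vanishes on the curve and has zero gradient at $V$, so it is zero too. Hence $M=0$, and (13) and (14) hold at all magnon densities.

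*Frustrated Antiferromagnetic Chain.* In thermal equilibrium $\vartheta$ is even, so $\psi_{mn}=0$ for odd $m+n$. From here on $\psi_{mn}$ refers to the undeformed charges $Q_m^{(0)}$. Applying (7) to (13) leaves the form of $w_2$ unchanged and replaces $w_3$ by $\tilde w_3$, where

$$
\begin{aligned}
6\tilde w_3={}&25\psi_{15}-27\psi_{24}+2\psi_{33}+10\psi_{04}+2\psi_{13}-7\psi_{22}-9\psi_{11}+12\psi_{02}\\
&+\psi_{00}\left(-38\psi_{11}+54\psi_{13}-124\psi_{22}+44\psi_{33}-24\psi_{24}-20\psi_{15}\right)\\
&+\psi_{02}\left(124\psi_{02}-111\psi_{11}+24\psi_{04}-44\psi_{13}\right)+\psi_{11}\left(39\psi_{22}-19\psi_{04}\right)\\
&+12\left[(\psi_{11}-\psi_{02})(\psi_{24}-\psi_{33})+(\psi_{13}-\psi_{04})(\psi_{13}-\psi_{22})\right].
\end{aligned}\tag{15}
$$

In the ground state $\vartheta=1$ on the real line, and (6) is solved by Fourier transformation. Low-energy holes lie at large $|u|$, where $Q_0^{(0){\rm dr}}=\pi/\cosh\pi u$. For the Heisenberg chain at a low temperature $T_0$ and even $m+n$, this gives$^6$

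$$\psi_{mn}\simeq2(-1)^{(m-n)/2}\binom{m+n}m\eta_{m+n+1}-2\tau\,\frac{\pi^{m+n}}{m!\,n!},\qquad\tau=\frac{T_0^2}3.\tag{16}$$

To carry this over to $-K_B$, expand (4):

$$Q_0=\sum_k\frac{\lambda^k}{k+1}\binom{2k}kQ^{(0)}_{2k},\qquad P=\sum_k\lambda^k\binom{2k}kQ^{(0)}_{2k}.\tag{17}$$

Here $Q_{2k}^{(0)}=\partial_u^{2k}Q_0^{(0)}/(2k)!$, and each $\partial_u^2$ acts as $\pi^2$ on the dressed functions at large $|u|$. The hole energies and the density of states are thus multiplied, respectively, by

$$F=\frac{I_1(2\pi\sqrt\lambda)}{\pi\sqrt\lambda},\qquad G=I_0(2\pi\sqrt\lambda),$$

where $I_0$ and $I_1$ are modified Bessel functions. Consequently (16) applies with $T_0=T/F$, and the thermal part of $f[-K_B]$ is $-\tau FG$.

Inserting (16) in (13) and (15), we find that the thermal part of $w$ is $-\tau(\lambda^2Y_2+\lambda^3Y_3)$, where

$$
\begin{aligned}
Y_2={}&-\tfrac5{36}\pi^4-\tfrac13\pi^2+\left(\tfrac29\pi^4-\tfrac{28}3\pi^2\right)\eta_1+\tfrac83(\pi^2-7)\eta_3+\tfrac{80}3\eta_5,\\
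Y_3={}&-\tfrac{43}{432}\pi^6-\tfrac13\pi^4-\pi^2+\tfrac23\Big[\left(\tfrac59\pi^6-22\pi^4-38\pi^2\right)\eta_1\\
&+\left(-\tfrac14\pi^6+\tfrac{97}4\pi^4-124\pi^2-76\right)\eta_3+\left(-10\pi^4+315\pi^2-960\right)\eta_5\\
&+\left(1120-210\pi^2\right)\eta_7\Big].
\end{aligned}
$$

Eqs. (3) and (5) now give

$$4\rho_s=\frac{2v}\pi=(1+4\alpha)\left[\frac FG+\frac{\lambda^2Y_2+\lambda^3Y_3}{G^2}\right]+O(\alpha^4).\tag{18}$$

We have $F/G=1-\frac12\pi^2\lambda+\frac13\pi^4\lambda^2-\frac{11}{48}\pi^6\lambda^3+\dots$ and $G^{-2}=1-2\pi^2\lambda+\dots$. Therefore $c_1=4-\frac12\pi^2$ and

$$c_2=\tfrac13\pi^4+Y_2,\qquad c_3=-\tfrac{11}{48}\pi^6+Y_3-2\pi^2Y_2-4c_2,$$

which is the result (2).

All three coefficients are negative, so frustration lowers the stiffness from the outset. The slight rise reported in ref. 1 is therefore not a feature of the response of the infinite chain to a boundary twist. We note that the linear-response formula of that work twists the nearest-neighbor bonds only.

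The ground-state energy follows from the same formulas at $\tau=0$. Eqs. (16) and (17) give

$$\langle K_B\rangle/N=\tfrac12\int d\mu\,Q_0P^{\rm dr}=\eta_1-3\eta_3\lambda+20\eta_5\lambda^2-175\eta_7\lambda^3+\dots.$$

Adding $w$ and returning to $H$, we obtain

$$e=\tfrac14-\eta_1+\left(\tfrac14-4\eta_1+3\eta_3\right)\alpha+e_2\alpha^2+e_3\alpha^3+\dots,\tag{19}$$

$$
\begin{aligned}
e_2={}&\tfrac{10}3(\eta_3-\eta_5)+\tfrac83\eta_1(7\eta_3-10\eta_5)+8\eta_3^2=-0.036779,\\
e_3={}&-4e_2+10\eta_3+\tfrac{40}3\eta_5-\tfrac{70}3\eta_7-\tfrac43\Big[\eta_1(560\eta_7-480\eta_5-38\eta_3)\\
&+\eta_3(173\eta_3+115\eta_5-630\eta_7)+300\eta_5^2\Big]=-0.028495 .
\end{aligned}
$$

By isotropy and the Hellmann–Feynman theorem, the kinetic term of the moment sum-rule for a boundary twist is $-\frac23(e+3\alpha\,de/d\alpha)$. The fraction of the sum-rule carried by the static response$^1$ is $\rho_s$ divided by this term, namely

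$$0.8462\,\left(1+0.708\alpha+0.210\alpha^2-0.999\alpha^3+\dots\right).$$

These results can be checked against published ones that were not used to fix the coefficients.

1. Expanding instead about the Inozemtsev chain,$^7$ whose couplings are pairwise, shows that the $\eta$-dependent part of $c_2$ must be minus that of the coefficient of $\tau$ in $\langle\vec S_1\cdot\vec S_4\rangle$. Eqs. (11) and (12) of ref. 6 confirm this term by term.
2. The same comparison, together with (8), requires the terms $840\eta_3\eta_7-400\eta_5^2$ of $e_3$ to coincide with the corresponding terms of $\langle\vec S_1\cdot\vec S_5\rangle$.$^{15}$ They do.
3. At $\alpha_c$, the far end of the gapless phase, the truncated series give $\rho_s=0.1872$, $v=1.176$ and $e=-0.4018$. The published numerical values are $v\cong1.174$ and $e\cong-0.4019$.$^5$

To summarize, the spin-stiffness, susceptibility and ground-state energy of the infinite frustrated spin-1/2 chain have been found in closed form through third order in $J_2/J_1$. The only dynamical problem solved for the non-integrable chain was that of two magnons. The truncated series for the stiffness agrees with the numerical value to about $0.2\%$ even at the dimerization point. Since (13) and (14) hold for a general Bethe state, Eq. (5) also gives the free energy to this order at any temperature and magnetization.
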